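# Deferred Pauli Propagation: Evaluating the Low-Weight Surrogate with an Optimal Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Training a variational circuit on a Pauli propagation surrogate requires many evaluations of one weight-truncated expectation value and of its gradient. For $n$ qubits, $L$ local gates, and a fixed maximum weight $w\ge3$, the compiled matrices of PADO-Pauli take order $Ln^{w}$ time and memory in the worst case. Engines with an anticommutation index take order $Ln^{w-1}$ time. We give an algorithm that returns the same value and its exact gradient in $O(Ln^{w-2})$ operations. It stores no step matrices and needs $O(n^w)$ working memory for a value. The saving comes from strings of maximum weight that meet a gate in one qubit: their updates are single-qubit maps, which can be postponed and applied together. We also prove that the exponent is optimal. Under the Strong Exponential Time Hypothesis, no algorithm is polynomially faster at inverse-polynomial accuracy, even after compiling the circuit in arbitrary polynomial time. The results are analytical, and we report no timings.

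## 1 Introduction

Pauli propagation estimates an expectation value by evolving the observable through the circuit as a sum of Pauli strings [1, 2]. Dropping every string of weight above $w$ keeps the sum polynomial in size, and truncation by weight has average-case error guarantees for random circuits [3]. The rule does not depend on the rotation angles. It therefore defines one differentiable function of the angles, the *surrogate* [4], which an optimizer can query throughout training.

There are $\Theta(n^w)$ strings of weight at most $w$. A local gate changes $O(n^{w-1})$ of their coefficients, so this may appear to be the least possible cost of a gate. We show that all but $O(n^{w-2})$ of these changes can wait.

**Existing tools and related methods.** PADO-Pauli, by Kim and Lee [5], compiles the truncated propagation into one sparse map per gate. It removes the branches that cannot contribute in the reference state (*zero-filtering*) and differentiates the resulting program. Each step holds a row for every retained string, so program size and query time can both reach order $Ln^w$.

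Miller's monoprop [6] uses an inverted index to visit essentially only the strings that anticommute with a gate, and it can replay a recorded propagation at new angles. Its cost is $O(n^{w-1})$ per local gate, the best previous exponent that we know. Propaq [7] also uses an inverted index, and it postpones Clifford gates in a tableau.

Other recent work distributes the strings across processors [8] or changes the approximation, by random resampling [9] or by adaptive local frames [10]. The method of [10] groups strings by their letters outside the gate, as we do. Lin et al. [11] save gradient memory by reconstructing intermediate operators, which makes the gradient approximate under truncation.

Several of our ingredients are known. A rotation whose sine branch is truncated acts as multiplication by a cosine (see, for example, [12]). Postponing the decay of a coordinate until it is next needed is a standard device in sparse online learning [13]. We also use range-product tables [14, 15], reverse-mode differentiation [16], and checkpointing [17]. Our lower bound starts from the usual splitting of a satisfiability instance into lists of partial assignments [18]. Conditional exponential lower bounds for exact circuit simulation appear in [19]. They concern the untruncated circuit, whereas ours concerns the polynomial-time surrogate.

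**Contributions.**

- **Faster evaluation and differentiation.** The surrogate and its exact gradient cost $O(n^{w-2})$ amortized operations per gate, with no added approximation (Theorem 1).
- **Smaller memory.** A value needs $O(n^w)$ working memory at any depth. A gradient needs $O(Ln^{w-2})$, or less with checkpoints.
- **A matching lower bound.** The exponent is optimal for every $w\ge3$ and every polynomial gate count $L\ge n$, assuming the Strong Exponential Time Hypothesis (SETH). The bound covers zero-filtering and every other polynomial-time compilation (Theorem 2).
- **A separation on a standard workload.** On dense MaxCut instances of the quantum approximate optimization algorithm (QAOA), the gain is a factor of order $n^2$ over the zero-filtered program of [5]. It is a factor of order $n$ over any engine that updates each anticommuting string (Proposition 2).

Section 2 fixes the model, and Section 3 describes the algorithm. Section 4 bounds its cost and proves optimality, using a circuit constructed in Appendix A. Section 5 compares it with other engines, and Section 6 lists limitations.

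## 2 Background

### 2.1 The truncated surrogate

The *support* of a Pauli string is the set of qubits on which it is not the identity, and its *weight* is the size of that set. The number of strings of weight at most $w$ is

$$N(n,w)=\sum_{r=0}^{w}\binom nr3^r .$$

We number the gates in propagation order, so step 1 is the last gate of the circuit. Let $\Phi_\ell$ be the Heisenberg map of step $\ell$. For a rotation $e^{-i\theta G/2}$ and a string $P$,

$$\Phi(P)=\begin{cases}P,& PG=GP,\\ \cos\theta\,P+\sin\theta\,(iGP),& PG=-GP.\end{cases}\tag{1}$$

Let $\Pi$ delete the strings of weight above $w$, and set $M_\ell=\Pi\Phi_\ell\Pi$. The observable is a real combination of $s$ strings of weight at most $w$, with coefficient vector $v_0$. In the reference state $|0\rangle^{\otimes n}$ the surrogate is

$$f(\boldsymbol\theta)=\sum_{P\in\{I,Z\}^{\otimes n}}v_L[P],\qquad v_\ell=M_\ell v_{\ell-1}.\tag{2}$$

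This is the function that [5] computes under max-weight truncation with $w_{\max}=w$. Zero-filtering does not change it.

### 2.2 Gate set and cost model

We allow Pauli rotations, the Clifford gates H, S, X, CNOT, and CZ, and single-qubit Pauli noise. Each gate acts on at most $k$ qubits. Section 4.1 adds amplitude damping and rotations of unbounded size, which completes the gate set of [5].

The integers $w\ge3$ and $k$ are fixed, and constants in $O(\cdot)$ depend on them. We count arithmetic and addressing operations at unit cost, with the sines and cosines of the angles given. Section 4.2 treats finite precision. Working memory excludes the input and the output.

## 3 The Deferred Algorithm: Design and Correctness

### 3.1 Block structure of a truncated step

**Data structure.** We collect the coefficients of all strings with support $S$ into a *block* $v[S]\in(\mathbb R^3)^{\otimes|S|}$. It has one tensor factor for each qubit of $S$, indexed by $X,Y,Z$. A block with $|S|=w$ is a *top block*.

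**Single-qubit matrices.** Consider a gate on the qubit set $K$. Every gate of Section 2.2 fixes the identity and has the following property. For each $q\in K$ there is a $3\times3$ matrix $a_q$ such that

$$\Phi(P_q)=\sum_{P'\in\{X,Y,Z\}}(a_q)_{P'P}\,P'_q+(\text{strings of weight at least }2)\tag{3}$$

for $P\in\{X,Y,Z\}$. The cases are as follows.

- For a single-qubit gate, $a_q$ is its action on $X,Y,Z$.
- For a rotation with $|K|\ge2$, the sine branch of an anticommuting $P_q$ is supported on all of $K$. So $a_q$ is diagonal, with entry $1$ for the letter of the generator at $q$ and $\cos\theta$ for the other two letters.
- For CNOT, $a_q$ projects onto $Z$ at the control and onto $X$ at the target. For CZ, it projects onto $Z$ at both qubits.

Call a support $S$ with $|S|\le w$ *active* for the gate if $|S\setminus K|\le w-2$, and *passive* otherwise. The active supports that share the outside part $T=S\setminus K$ form the *group* of $T$.

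**Lemma 1.** *The truncated step $M$ maps the span of each group into itself, and the span of each passive block into itself. A passive block disjoint from $K$ is unchanged. Every other passive block is a top block that meets $K$ in exactly one qubit $q$, and $M$ acts on it by $a_q$ on the factor $q$.*

*Proof.* The gate does not change letters outside $K$, so it preserves each group. It fixes the identity on $K$, so it fixes blocks disjoint from $K$.

If $S$ is passive and meets $K$, then $|S\setminus K|\ge w-1$ and $|S|\le w$. Hence $|S|=w$ and $S\cap K=\{q\}$ for some $q$. In Eq. (3), each term of weight at least 2 then gives a string of total weight at least $w+1$, which $\Pi$ deletes. Only $a_q$ remains. ∎

For example, let $w=3$ and rotate about $Z_1Z_4$. The string $X_1Z_2Z_3$ is multiplied by $\cos\theta$, since its sine branch has weight 4. The same factor applies to every passive top string with $X$ at qubit 1, whatever its other letters are. It is enough to record that factor once, on qubit 1.

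A gate has at most $4^{|K|}N(n-|K|,w-2)=O(n^{w-2})$ strings with active support.

### 3.2 Deferred evaluation

**Pending products.** We divide the steps into consecutive *epochs* of $n^2$ steps, the last possibly shorter. Within an epoch, let $a_{q,1},a_{q,2},\dots$ be the matrices of Eq. (3) for the successive gates on qubit $q$. Write

$$A_q(p,t)=a_{q,t}\,a_{q,t-1}\cdots a_{q,p+1},\qquad A_q(t,t)=\mathbb 1 .$$

These products cannot be obtained by dividing prefix products, because a factor may be singular. We use a standard table instead [14, 15].

**Lemma 2.** *Given $m$ matrices of size $3\times3$, one can build a table of $O(m\log 2m)$ matrices, in as many operations, from which the product of any consecutive run is obtained with at most one multiplication.*

*Proof.* For each dyadic interval of indices, store the products over all suffixes of its left half and all prefixes of its right half. Each level of intervals needs at most $m$ entries, and each entry needs at most one multiplication.

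A run of length at least 2 crosses the midpoint of the smallest dyadic interval that contains it. It is therefore a stored suffix followed by a stored prefix. With indices starting at zero, the level of that interval is the highest bit in which the two end indices differ. A lookup table gives this bit in constant time. ∎

All angles are known when a query begins, so the tables can be built at the start of each epoch.

**Stored state.** Each qubit has a counter $t_q$, the number of its gates processed in the current epoch. Each block has a stored tensor $u_S$. A top block also has one *stamp* $p_{S,q}$ for each $q\in S$. To *refresh* a top block is to set

$$u_S\leftarrow\Bigl(\bigotimes_{q\in S}A_q(p_{S,q},t_q)\Bigr)u_S\tag{4}$$

and then $p_{S,q}\leftarrow t_q$ for all $q\in S$. Applying one factor at a time, a refresh takes at most $w(27+3^{w+1})$ scalar multiplications. This cost does not depend on how long the block has waited.

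**Propagation pipeline.** Start with $u_S=v_0[S]$ and with all counters and stamps zero. For each epoch, do the following.

1. Build the tables of Lemma 2 for all qubits.
2. For each step $\ell$ of the epoch, with qubit set $K$:
   - (a) refresh every active top block;
   - (b) apply $M_\ell$ to each group;
   - (c) increase $t_q$ by one for each $q\in K$;
   - (d) set $p_{S,q}\leftarrow t_q$ for every active top block $S$ and every $q\in S$.
3. Refresh every top block, and reset all counters and stamps to zero.

At the end, return the sum of the all-$Z$ entries of the blocks, including the empty support. Stage 2 never reads or writes a passive block.

**Lemma 3.** *After step $\ell$, we have $v_\ell[S]=u_S$ for $|S|<w$, and*

$$v_\ell[S]=\Bigl(\bigotimes_{q\in S}A_q(p_{S,q},t_q)\Bigr)u_S\qquad\text{for }|S|=w.\tag{5}$$

*In particular, the algorithm returns $f(\boldsymbol\theta)$.*

*Proof.* The claim holds initially, and a refresh preserves it. Suppose it holds before step $\ell$.

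After (a), every active block stores its true value $v_{\ell-1}[S]$. By Lemma 1 the groups evolve on their own, so after (b) these blocks store $v_\ell[S]$. Step (d) makes their pending products equal to the identity. The claim thus holds for active blocks.

A passive block disjoint from $K$ keeps its true value, its stored tensor, and the counters of its qubits. Any other passive block is a top block with $S\cap K=\{q\}$. Its true value is multiplied by $a_{q,t_q+1}$ on the factor $q$, where $t_q$ is the counter before (c). Step (c) has the same effect on the right side of Eq. (5), because

$$A_q(p,t_q+1)=a_{q,t_q+1}A_q(p,t_q).$$

After stage 3 all blocks store their true values, so the reset preserves the claim. The final sum is Eq. (2). ∎

## 4 Resource Cost, Precision, and Optimality

### 4.1 Time and memory

**Theorem 1.** *Let $E=\lceil L/n^2\rceil$. For every circuit of Section 2.2 and all angles, the following hold, including all setup costs.*

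1. *The value $f(\boldsymbol\theta)$ is computed exactly with $O(Ln^{w-2}+s)$ operations and $O(\min\{L,n^2\}\,n^{w-2}+s)$ working memory.*
2. *The gradient of $f$ with respect to all angles is computed exactly with $O(Ln^{w-2}+s)$ operations and memory.*
3. *For every integer $r\ge1$, the gradient is also computed with $O(r(Ln^{w-2}+s))$ operations and $O(rE^{1/r}n^w)$ working memory.*

*No division is used, so the statements include angles with $\cos\theta=0$.*

*Proof.* **Addressing.** If $L\ge n^2$, store all $O(n^w)$ blocks. Address a support by its rank among the subsets of its size, which takes $O(w)$ operations with a table of binomial coefficients.

If $L<n^2$, store only the supports that occur in the observable or are active at some step. By Lemma 1, every other block remains zero. There are $O(Ln^{w-2}+s)$ such occurrences. A radix sort assigns an address to each of them in that much time and memory.

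**Evaluation.** A step has $O(n^{w-2})$ active blocks. Each refresh and each group update takes a bounded number of operations. The tables cost $O(\log n)$ per step, which is $O(n^{w-2})$ because $w\ge3$.

Stage 3 visits each stored top block once per epoch. Its total cost is $O(En^w)=O(Ln^{w-2})$ if $L\ge n^2$, and $O(Ln^{w-2}+s)$ otherwise. The working memory holds the blocks, the stamps, the addresses, and the tables of one epoch. With Lemma 3, this proves part 1.

**Differentiation.** The control flow does not depend on the angles. The algorithm, including the construction of its tables, is therefore a straight-line program of additions and multiplications in the inputs $\cos\theta_\ell$ and $\sin\theta_\ell$. Reverse-mode differentiation gives all partial derivatives of such a program with a constant factor more operations, storing a bounded amount of data per operation [16]. The chain rule converts these to derivatives in the angles, and contributions of a shared parameter are added. The program equals $f$ at all angles, so the result is the exact gradient. This proves part 2.

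**Checkpoints.** We apply the recursive scheme of [17] to epochs. The state between epochs has size $O(n^w)$. One epoch takes $O(n^w)$ operations, so it can be reversed in $O(n^w)$ memory.

Split the epochs into at most $\lceil E^{1/r}\rceil$ nearly equal segments, and save the state at the start of each. Then reverse the segments from last to first by the same procedure. The recursion has depth at most $r$. Each level runs every epoch at most once and holds at most $\lceil E^{1/r}\rceil$ states. This proves part 3. ∎

**Several observables.** Lemma 1 also holds for $M_\ell^{\top}$, with $a_q^{\top}$ in place of $a_q$. We can therefore run the algorithm from step $L$ to step 1, starting from the indicator vector of the diagonal strings. Unstored blocks are passive at every step and do not affect stored ones. One such pass gives the surrogate value of each of the $s$ strings, and hence of every observable built from them. Data inputs embedded as rotation angles are treated like any other angles.

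**Large rotations.** A rotation on $k$ qubits has

$$O\Bigl(\sum_{j\le w-2}n^jk^{w-j}\Bigr)=O(k^2n^{w-2})$$

active strings, with a constant independent of $k$. Each takes bounded work, since a sine branch can survive only if $k\le2w$. Theorem 1 thus holds for unbounded $k$ if such a rotation is counted as $k^2$ gates.

**Amplitude damping.** This channel maps $Z_q$ to a combination of $Z_q$ and $I$, so Eq. (3) fails. For a channel on qubit $q$, declare $S$ active when $|S\setminus\{q\}|\le w-1$, and take $a_q=\mathbb 1$. The remaining blocks avoid $q$ and are unchanged, so the proof of Lemma 3 applies. There are $O(n^{w-1})$ active blocks, and Theorem 1 holds if each such channel is counted as $n$ gates. One channel per qubit after each layer of $\Theta(n^2)$ gates leaves the bounds unchanged.

### 4.2 Rounding error

**Proposition 1.** *For the gates of Section 2.2 and $\|v_0\|_2\le1$, fixed-point arithmetic with $O(\log(nL/\varepsilon))$ bits gives $f$ to additive error $\varepsilon$.*

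*Proof.* Let $\eta$ be the rounding unit and write $N=N(n,w)$. Each $\Phi_\ell$ is orthogonal, or diagonal with entries in $[-1,1]$. Hence every $M_\ell$ and every $a_q$ is a Euclidean contraction. A pending product has at most $n^2$ factors, so it is computed with error $O(n^2\eta)$ when $n^2\eta\le1$.

Let $\hat v$ be the vector that Lemma 3 assigns to the stored tensors, using exact pending products. Suppose that $\|\hat v\|_2\le2$ up to the current step. Each stored tensor was a block of $\hat v$ when last written, so its norm is at most 2. Each step, and each execution of stage 3, then introduces an error of norm $O(n^2\eta\sqrt N)$.

Later steps do not amplify these errors, so $\|\hat v-v_\ell\|_2=O(Ln^2\eta\sqrt N)$. Choosing $\eta$ to make this at most 1 closes the induction. The readout in Eq. (2) has norm at most $\sqrt N$, so the final error is $O(Ln^2N\eta)$. ∎

### 4.3 A matching lower bound

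SETH asserts that for every $\delta>0$ there is a clause width at which satisfiability on $\nu$ variables cannot be decided in time $O(2^{(1-\delta)\nu})$ [20]. By the sparsification lemma [21], it implies the following form:

> For every $\delta>0$ there is an integer $\Delta$ such that satisfiability of CNF formulas with $\nu$ variables and $\Delta\nu$ clauses cannot be decided in time $O(2^{(1-\delta)\nu})$.

The next theorem separates compilation from queries, as [5] does.

**Theorem 2.** *Assume SETH. Fix an integer $w\ge3$, rationals $\beta,\gamma\ge1$, and $0<\delta\le1$. There is a constant $C$ for which no algorithm does both of the following.*

1. *Given the generators of a circuit of at most $n^\beta$ one- and two-qubit Pauli rotations, and one $Z$-string of weight $w-1$ as observable, it compiles them in time $O(n^\gamma)$.*
2. *Given then any angles, written with $\lceil C\log_2n\rceil$ fractional bits, it returns $f$ within $n^{-C}$ in time $O(n^{\beta+w-2-\delta})$.*

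By Theorem 1 and Proposition 1, the same task takes time $n^{\beta+w-2}$ up to logarithmic factors. The exponent $\beta+w-2$ is therefore tight.

**The counting problem.** Put $R=w-1$ and write $[m]=\{1,\dots,m\}$. Let $m\ge2$ be a power of two. Take bit vectors $x_{i,a},y_b\in\{0,1\}^d$ for $i\in[R]$, $a\in[m]$, and $b\in[B]$. For $\mathbf a=(a_1,\dots,a_R)\in[m]^R$ define

$$\chi(\mathbf a,b)=\sum_{c=1}^{d}y_b[c]\prod_{i=1}^{R}x_{i,a_i}[c],\qquad Q(z)=\sum_{\mathbf a,b}z^{\chi(\mathbf a,b)}.$$

The polynomial $Q$ has degree at most $d$. Its constant term counts the pairs $(\mathbf a,b)$ with $\chi=0$. Appendix A proves that one circuit encodes all such instances in its angles.

**Lemma 4.** *There is a list of $O(Bdm)$ one- and two-qubit generators on $Rm+2$ qubits, and a $Z$-string observable of weight $R$, both depending only on $w,m,B,d$, with the following property. For any bit vectors, any $t>0$, and any $z\in(0,1]$, explicit angles give*

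$$(1+t)^{RB}f=m^{-R}\sum_{\mathbf a}\prod_{b=1}^{B}\bigl(1+t^Rz^{\,d+\chi(\mathbf a,b)}\bigr).\tag{6}$$

**Lemma 5.** *Let $t=2^{-5d-3}m^{-R}B^{-2}$. The values of $f$ in Eq. (6) at $z_j=(d+j)/(2d)$, $j=0,\dots,d$, each known within $t^w/2$, determine $Q(0)$.*

*Proof.* We have $RBt\le1/2$, so $(1+t)^{RB}\le2$ and $Bt^R\le1$. Since $e^x\le1+x+x^2$ on $[0,1]$, each product in Eq. (6) differs from $1+t^R\sum_bz^{d+\chi(\mathbf a,b)}$ by at most $(Bt^R)^2$.

From an estimate $\hat f$ at a point $z\in[1/2,1]$, form

$$\hat Q(z)=m^Rt^{-R}z^{-d}\bigl[(1+t)^{RB}\hat f-1\bigr].$$

Using $t^R\le t$ and $|\hat f-f|\le t^{R+1}/2$, we get

$$|\hat Q(z)-Q(z)|\le2^dm^R\bigl(B^2t^R+2t^{-R}|\hat f-f|\bigr)\le2^dm^R(B^2+1)\,t\le\tfrac14\,16^{-d}.$$

Now interpolate to $z=0$. The absolute values of the Lagrange weights sum to at most

$$\sum_{j=0}^{d}\frac{(2d)^d}{j!\,(d-j)!}=\frac{(4d)^d}{d!}\le(4e)^d<16^d .$$

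The interpolated value is within $1/4$ of the integer $Q(0)$, so rounding recovers it. ∎

*Proof of Theorem 2.* Set $\Gamma=\lceil2(\beta+\gamma+w)\rceil$, and take the constant $\Delta$ that SETH provides for the saving $\delta/(2\Gamma)$. Consider a formula with $\nu$ variables and $d=\Delta\nu$ clauses, with $\nu$ large. Set

$$m=2^{\lfloor\nu/\Gamma\rfloor},\qquad B=2^{\lfloor(\beta-1)\log_2m\rfloor},\qquad n=m(\log_2m)^2 .$$

Then $d=O(\log m)$. The circuit of Lemma 4, padded with idle qubits, has $n$ qubits and $O(m^\beta\log m)\le n^\beta$ gates.

*Precision.* The number $t$ of Lemma 5 satisfies $1/t=n^{O(1)}$. By Eq. (1), changing one angle by $\epsilon$ changes its step by at most $\epsilon$ in operator norm. All steps are contractions, so rounding every angle to accuracy $n^{-C}$ changes $f$ by at most $L\sqrt{N(n,w)}\,n^{-C}$. Choose $C$ so that

$$\bigl(1+L\sqrt{N(n,w)}\bigr)n^{-C}\le t^w/2 .$$

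Suppose that an algorithm as in the theorem exists for this $C$. Compile the circuit once, in time $O(n^\gamma)\le2^{\nu/2}\operatorname{poly}(\nu)$.

*Encoding.* Select $R$ disjoint sets of $\log_2m$ variables and one further set of $\log_2B$ variables. This is possible because $m^RB\le m^{\beta+w-2}\le2^\nu$. Enumerate the $2^\nu/(m^RB)$ assignments of the remaining variables.

For each of them, let $x_{i,a}[c]=1$ if assignment $a$ of set $i$ satisfies no literal of clause $c$. Let $y_b[c]=1$ if neither assignment $b$ of the last set nor the enumerated assignment satisfies a literal of clause $c$. Then $\chi$ counts violated clauses, and $Q(0)$ counts satisfying completions. By Lemma 5, $d+1$ queries to the compiled circuit give $Q(0)$. Any memory writes made by a query can be undone afterward at the same cost.

*Running time.* Since $m^RB\ge m^{\beta+w-2}/2$, a query takes time $m^RB\,m^{-\delta}\operatorname{poly}(\nu)$. Preparing its angles takes time $m^\beta\operatorname{poly}(\nu)$, which is within this bound because $w-2\ge\delta$. The interpolation needs $O(\nu)$ bits of precision and $\operatorname{poly}(\nu)$ time.

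The total time is therefore

$$\bigl(2^\nu m^{-\delta}+2^{\nu/2}\bigr)\operatorname{poly}(\nu)\le2^{(1-\delta/\Gamma)\nu}\operatorname{poly}(\nu).$$

This contradicts the choice of $\Delta$. ∎

Under the randomized form of SETH, the theorem also covers bounded-error algorithms: take the median of $O(\nu)$ independent runs for each query.

## 5 Comparison with Other Engines

### 5.1 Separation on MaxCut-QAOA

Zero-filtering and sparse storage both discard strings, so we must check that the earlier methods attain their worst-case costs. They do so on the main workload of [5].

Consider depth-$p$ MaxCut-QAOA with one angle per gate and observable $\sum_{\{i,j\}}Z_iZ_j$, summed over the edges of a graph. In propagation order, each of the layers $1,\dots,p$ consists of $X$ rotations on all qubits followed by $ZZ$ rotations on all edges. A Hadamard layer comes last. Zero-filtering retains a string at a given step exactly when it lies on a path of untruncated branches from the observable to a diagonal string.

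**Proposition 2.** *Let $p\ge3$, let $d_i$ be the degree of vertex $i$, and put $\sigma_i=\binom{d_i}{w-1}$. At every step of layers $2,\dots,p-1$, at least $\sum_i\sigma_i$ strings survive zero-filtering and have nonzero coefficients at generic angles. At the step of edge $\{i,j\}$, at least $\sigma_i+\sigma_j$ of them anticommute with the generator.*

*Proof.* Let $T$ be a set of $w-1$ neighbors of $i$. Define $P_{i,T}$ to have $Z$ on $T$, and at $i$ to have $X$ if $|T|$ is even and $Y$ if $|T|$ is odd. These strings are distinct. We describe a path through $P_{i,T}$, taking the cosine or commuting branch wherever no other is specified.

Start at $Z_iZ_j$ for some $j\in T$. In layer 1, take the sine branch of the $X_i$ rotation, which gives $Y_iZ_j$. Then take the sine branches at the edges from $i$ to $T\setminus\{j\}$. Each adds one $Z$ and exchanges $X$ with $Y$ at $i$, so the path reaches $P_{i,T}$.

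The path stays there through layer $p-1$. In layer $p$, take the sine branches at all edges from $i$ to $T$. This leaves $X_i$, which the Hadamard layer maps to $Z_i$. The weight never exceeds $w$.

A path is determined by its final string and the set of gates at which it takes a sine branch. Distinct paths to one string therefore carry linearly independent trigonometric monomials, and they cannot cancel identically. Finally, every $P_{i,T}$ and every $P_{j,T}$ anticommutes with $Z_iZ_j$. ∎

Suppose that all degrees are $\Omega(n)$. This holds with high probability for Erdős–Rényi graphs of constant edge probability, the family used in [5]. Then $L=\Theta(pn^2)$, and the edge rotations of the middle layers are a constant fraction of all steps.

The program of [5] stores and reads an index entry for each retained string that a rotation leaves in place. Its size and query time are therefore $\Omega(Ln^w)$. An engine that updates each anticommuting coefficient makes $\Omega(Ln^{w-1})$ updates, with or without zero-filtering. Table 1 collects the resulting costs.

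| Method | Time for a value or gradient |
|---|---|
| Zero-filtered step matrices [5] | $\Theta(pn^{w+2})$ |
| Anticommutation index [6] | $\Theta(pn^{w+1})$ |
| Deferred propagation | $O(pn^{w})$ |

*Table 1: Cost of one query on dense MaxCut-QAOA at fixed $w$ and depth $p\ge3$.*

On this family the program of [5] occupies $\Theta(pn^{w+2})$ memory. Deferred propagation needs $O(n^w)$ for a value and $O(pn^w)$ for a gradient.

### 5.2 Operation counts at finite size

A refresh has a cost that grows with $w$, so the gain requires $n$ to be large compared with $w$. To locate it, consider one two-qubit rotation acting on the full truncated basis. Write $N_j=N(n-2,j)$.

Eight of the sixteen letter pairs on the gate anticommute with the generator, four of weight 1 and four of weight 2. Hence $4N_{w-1}+4N_{w-2}$ strings anticommute. Updating them directly takes $4N_{w-1}+12N_{w-2}$ multiplications: two for a string whose partner is retained, and one otherwise.

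The deferred step has $16N_{w-2}$ active strings and takes at most

$$16N_{w-2}+\binom{n-2}{w-2}\,w\,(27+3^{w+1})$$

multiplications. Table 2 evaluates these formulas.

| $(n,w)$ | All strings | Anticommuting strings | Active strings | Multiplications, direct | Multiplications, deferred |
|---|---:|---:|---:|---:|---:|
| $(16,6)$ | 7,062,925 | 2,680,112 | 1,468,336 | 3,414,280 | 14,765,620 |
| $(100,3)$ | 4,410,751 | 173,468 | 4,720 | 175,828 | 36,472 |
| $(100,4)$ | 322,029,976 | 16,770,944 | 689,152 | 17,115,520 | 5,822,392 |
| $(1000,3)$ | 4,491,007,501 | 17,934,068 | 47,920 | 17,958,028 | 371,272 |

*Table 2: Counts for one two-qubit rotation on the full basis. They exclude addressing and the two stages that run once per epoch, and they are not measurements.*

At 16 qubits and $w=6$, a setting benchmarked in [5], deferral takes more multiplications than direct updating. At 100 qubits and $w=3$, the largest setting of its scaling study, a gate touches 4,720 coefficients. For comparison, [5] reports 1,320,934 propagated strings there before zero-filtering, about 30% of the full basis.

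All blocks at that size occupy under 18 MB in single precision, and the stamps and tables are smaller still. The peak GPU memory that [5] reports for compiling this instance is 65.3 GB.

## 6 Conclusion

A string of maximum weight exchanges amplitude with other supports only at gates that act on at least two of its qubits. Between such gates its evolution is a tensor product of single-qubit maps. Recording those maps once per qubit reduces the cost of the surrogate and its gradient to $O(Ln^{w-2})$. Asymptotically, cutoff $w$ then takes the time that step matrices need for cutoff $w-2$, and that an anticommutation index needs for cutoff $w-1$. Under SETH, no polynomial improvement is possible in the worst case.

**Limitations.**

1. *The gain is asymptotic.* We have not implemented the algorithm and make no claim about wall-clock time. Sparse engines may remain preferable when $n$ is small or few strings are reachable.
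2. *The approximation is unchanged.* We compute the same truncated function, with the same truncation error.
3. *Only max-weight truncation after every gate is covered.* Coefficient thresholds and unequal per-axis weights fall outside Lemma 1. So do fused gates, such as a partial swap, that move a single letter to another qubit before truncation is applied.
4. *The lower bound is conditional and worst-case.* It concerns inverse-polynomial accuracy, and it does not exclude faster methods at constant accuracy or on special circuits.

**Outlook.** The groups of one step are independent and consist of small dense tensors, which suggests a batched GPU implementation. It remains open whether the $O(n^{w-1})$ cost of an amplitude damping channel is necessary.

## Appendix A: The Circuit of Lemma 4

Gates are listed in propagation order. All signs follow from Eq. (1) and

$$iXZ=Y,\qquad iYZ=-X,\qquad iYX=Z,\qquad iZX=-Y,\qquad iZY=X .$$

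**Registers.** There are $R=w-1$ registers, each with $m$ qubits $(i,a)$, and two auxiliary qubits $h$ and $e$. A *code string* has exactly one non-identity letter in each register, either $X$ or $Z$, and the identity on $h$ and $e$. Its weight is $w-1$, so one extra letter is allowed and a second is truncated.

Write $Z^{\mathbf a}$ and $X^{\mathbf a}$ for the code strings with all letters $Z$, or all letters $X$, at the positions $(i,a_i)$. The observable is $Z^{(1,\dots,1)}$.

**Spreading.** Let $q,q'$ be qubits of one register. Rotate about $X_qX_{q'}$ and then about $Y_qY_{q'}$, both by $\pi/4$. This gives

$$Z_q\mapsto\tfrac12\bigl(Z_q+Z_{q'}+Y_qX_{q'}-X_qY_{q'}\bigr).$$

With the $R-1$ letters in the other registers, all weights are at most $w$.

Next rotate about $Z_qZ_e$ by $\pi/2$. This fixes the first two terms. For the last two, the cosine branch vanishes and the sine branch has weight $w+1$, so they are deleted. The three gates therefore map $Z_q$ to $(Z_q+Z_{q'})/2$. They fix strings whose letter in this register is on neither $q$ nor $q'$.

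In each register, apply them to the position pairs $(a,a+2^j)$, for $j=0,\dots,\log_2m-1$ in increasing order and all $a\le2^j$. The second position of each pair is unoccupied when its turn comes. After $3R(m-1)$ gates the operator is

$$m^{-R}\sum_{\mathbf a}Z^{\mathbf a}.$$

**Toggles.** A *toggle* at a register qubit $q$ is a rotation about $Z_qZ_h$ followed by a rotation about $Z_q$. It is *on* at angles $(\pi/2,-\pi/2)$ and *off* at angles $(0,0)$.

Suppose that $h$ carries $H\in\{I,Z\}$. A toggle that is on does nothing if $q$ carries $I$ or $Z$. If $q$ carries $X$, it acts as

$$X_qH_h\mapsto-Y_q(ZH)_h\mapsto X_q(ZH)_h .$$

So it exchanges $I$ and $Z$ on $h$ exactly when $q$ carries $X$. The weight stays at most $w$.

**Filters.** For a set $D$ of register qubits and $\lambda\in[0,1]$, the *filter* $F(D,\lambda)$ has three parts:

1. a toggle at every register qubit, on exactly for the qubits in $D$;
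2. a rotation about $X_hX_e$ by $\arccos\lambda$;
3. the toggles of part 1 again.

On a code string, part 1 leaves $Z$ on $h$ exactly when $D$ contains an odd number of $X$ letters. If that number is even, part 2 does nothing. If it is odd, the sine branch of part 2 has weight $w+1$ and is deleted, leaving the factor $\lambda$. Part 3 restores the identity on $h$.

Thus $F(D,\lambda)$ multiplies a code string by $\lambda$ if it has an odd number of $X$ letters in $D$, and fixes it otherwise. It uses $4Rm+1$ rotations, whose generators do not depend on $D$ or $\lambda$.

**Rounds.** Let $D_i$ be the set of qubits of register $i$, and choose $\varphi\in(0,\pi/2)$ with $\tan^2\varphi=t$. For each $b\in[B]$, apply the following round. We track its action on $Z^{\mathbf a}$.

1. Rotate every register qubit about $Y$ by $\varphi$. Each letter $Z$ becomes $\cos\varphi\,Z-\sin\varphi\,X$.

2. Apply $F(D_1\cup D_i,0)$ for $i=2,\dots,R$. Only strings whose letters all agree remain:
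$$\cos^R\!\varphi\;Z^{\mathbf a}+(-\sin\varphi)^R\,X^{\mathbf a}.$$

3. For each $c\in[d]$ and each subset $V\subseteq[R]$, apply $F(D_{c,V},z^{2^{1-R}})$. Here, with $\triangle$ the symmetric difference,
$$D_{c,V}=D_1\,\triangle\,\{(i,a):i\in V,\ x_{i,a}[c]\,y_b[c]=0\}.$$

4. Rotate every register qubit about $Y$ by $-\varphi$.

5. Apply $F(D_i,0)$ for $i=1,\dots,R$, which deletes every code string that contains an $X$.

The filters of stage 3 fix $Z^{\mathbf a}$, which has no $X$ letter. For $X^{\mathbf a}$, fix $c$ and let

$$U=\{i:x_{i,a_i}[c]\,y_b[c]=0\}.$$

The number of $X$ letters in $D_{c,V}$ is congruent to $1+|V\cap U|$ modulo 2. The filter therefore applies its factor exactly when $|V\cap U|$ is even. This happens for all $2^R$ subsets $V$ if $U$ is empty, and for $2^{R-1}$ subsets otherwise.

Coordinate $c$ thus contributes $z^2$ if $U$ is empty and $z$ otherwise. The set $U$ is empty exactly when $c$ contributes to $\chi(\mathbf a,b)$. Hence stage 3 multiplies $X^{\mathbf a}$ by $z^{d+\chi(\mathbf a,b)}$.

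In stage 4, a letter $Z$ stays $Z$ with coefficient $\cos\varphi$, and a letter $X$ becomes $Z$ with coefficient $-\sin\varphi$. After stage 5, the round has multiplied $Z^{\mathbf a}$ by

$$\cos^{2R}\!\varphi+\sin^{2R}\!\varphi\;z^{d+\chi(\mathbf a,b)}=\frac{1+t^Rz^{\,d+\chi(\mathbf a,b)}}{(1+t)^R}.$$

**Readout and size.** Every $Z^{\mathbf a}$ has expectation 1 in the reference state. Multiplying the factors of the $B$ rounds and summing over $\mathbf a$ gives Eq. (6). The circuit has

$$3R(m-1)+B\bigl[2Rm+(4Rm+1)(2R-1+2^Rd)\bigr]=O(Bdm)$$

rotations. The bit vectors and the numbers $t$ and $z$ enter only through the angles. This proves Lemma 4. ∎
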